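\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DCox}{D_{\mathrm{Cox}}}
\newcommand{\fCox}{\mathfrak{f}_{\mathrm{Cox}}}
\newcommand{\Se}{\mathsf{Se}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

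\title[Cox categories without algebraic Landau-Ginzburg mirrors]{Cox categories without algebraic Landau-Ginzburg mirrors, from characteristic cycles and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cox category of a toric variety is mirror to a stop in the cotangent bundle of a torus. Hanlon, Hicks and Huang asked whether this stop is the skeleton of a fiber of a superpotential. We answer the question negatively for algebraic superpotentials, defined either on a variety or on an analytic polyhedron near a tropical limit. The counterexamples include a smooth toric Fano variety of Picard rank two in every dimension $n\geq 3$. We use characteristic cycles to identify the Seifert form of the stop with the Euler form of the Cox category, and then show that the Serre functor violates the monodromy theorem.
\end{abstract}

\maketitle

\section{Introduction}

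The mirror of a smooth toric Fano variety $X$ of dimension $n$ has two descriptions. One is a Laurent polynomial $W:(\C^*)^n\to\C$. The other is a singular Legendrian, or \emph{stop}, at infinity of $T^*(S^1)^n\cong(\C^*)^n$ \cite{Bondal,FLTZ}. They agree because the stop is the skeleton of a general fiber of $W$ \cite{GS,Zhou}. When $X$ is not Fano, one passes to a tropical limit of the coefficients of $W$ and keeps only a part of the torus \cite{Abouzaid,FOOO}.

A stop is a more flexible object than a superpotential. Whenever a mirror is found in the form of a stop, one can ask whether a superpotential lies behind it.

\subsection{The Cox category and its mirror}

The \emph{Cox category} $\DCox(X)$ of \cite{Cox} glues together the derived categories of the toric stacks given by the chambers of the secondary fan of $X$. For projective $X$, the Bondal-Thomsen line bundles form a full strong exceptional collection in it. Hanlon, Hicks and Huang \cite{HHH} proved that $\DCox(X)$ is the partially wrapped Fukaya category of $T^*(S^1)^n$ with stop $\fCox$, the union of the stops of all these stacks. They raised the problem of finding a Landau-Ginzburg mirror, in the following form.

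\begin{question}[{\cite[Question 1.1]{HHH}}]\label{q:HHH}
Does there exist a natural (analytic) function on $(\C^*)^n$, or on an analytic subdomain, whose general fiber has Liouville skeleton $\fCox$?
\end{question}

We consider two kinds of Landau-Ginzburg models (Section \ref{sec:models}). An \emph{algebraic model} is any regular function on any smooth variety. This includes degenerate Laurent polynomials and rational functions on Zariski open subsets of the torus. A \emph{tropically localized model} is the restriction of a regular function to an analytic polyhedron, near the limit of a one-parameter algebraic degeneration.

\begin{theorem}[see Theorem \ref{thm:main} for the precise form]\label{thm:intro}
Let $X$ be one of the following:
\begin{enumerate}
\item[(a)] the smooth toric Fano $n$-fold $\bP(\cO\oplus\cO(2))\to\bP^{n-1}$, where $n\geq 3$;
\item[(b)] the projective toric surface with rays $(2,5),(-1,0),(0,1),(0,-1)$.
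\end{enumerate}
Then no algebraic or tropically localized Landau-Ginzburg model has skeleton $\fCox$. Moreover, no Lefschetz fibration of either kind, of any dimension, has Fukaya-Seidel category $\DCox(X)$.
\end{theorem}

\begin{remark}
The theorem settles Question \ref{q:HHH} for these two kinds of models. It does not settle the broadest reading of the question. We neither construct nor exclude a transcendental superpotential, or a holomorphic function on an arbitrary domain which does not degenerate. We do show that any such model has monodromy of exponential growth (Corollary \ref{cor:growth}).
\end{remark}

\subsection{Seifert forms and monodromy}

The relative homology of a Landau-Ginzburg model carries a Seifert form. When this form is nondegenerate it determines the monodromy at infinity, just as the Euler form of a category determines the action of the Serre functor. The use of this classical relation to constrain exceptional collections goes back to Cecotti and Vafa \cite{CV}. For toric Fano manifolds, Fang and Zhou \cite{FZ} compare characteristic cycles and Lefschetz thimbles in relative homology by matching the two forms.

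Our argument has three parts.
\begin{itemize}
\item In an algebraic or tropically localized model, the eigenvalues of the monodromy are roots of unity. In the algebraic case this is the monodromy theorem \cite{Landman}. We adapt the local analysis of A'Campo \cite{ACampo} to analytic polyhedra.
\item The characteristic cycles of certain polytopes form a basis of the homology relative to $\fCox$, and their Seifert form is the Euler form of $\DCox(X)$. The polytopes come from the stratification studied by Bondal \cite{Bondal} and by Favero and Huang \cite{FH}. No assumption on the critical points of $W$ is needed.
\item We compute the action of the Serre functor on a quotient of $K_0(\DCox(X))$ for a family of toric varieties of Picard rank two. For the threefold in (a), it has the eigenvalue $-(3+\sqrt5)/2$.
\end{itemize}
The last part is the new phenomenon. The Serre functor of each stack in the secondary fan acts quasi-unipotently, but gluing destroys this property. It also follows that these Cox categories are not derived categories of smooth proper Deligne-Mumford stacks (Corollary \ref{cor:stack}).

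\subsection{Outline}

Section \ref{sec:cox} recalls the Cox category and its stop. Section \ref{sec:LG} defines the Landau-Ginzburg models and proves the restriction on their monodromy. Section \ref{sec:CC} computes the Seifert form of the stop, and Section \ref{sec:serre} computes the Serre operator. The main theorem is proved in Section \ref{sec:main}.

\section{The Cox category and its mirror stop}\label{sec:cox}

\subsection{The Bondal-Thomsen collection}

Let $M$ and $N$ be dual lattices of rank $n$, and put $M_T=M_\R/M$. Let $X$ be a complex projective toric variety whose fan has primitive ray generators $v_1,\dots,v_r\in N$. We embed $M$ in $\Z^r$ by pairing with the $v_i$. The Cox ring $S$ is the polynomial ring in $r$ variables, graded by $\Cl(X)=\Z^r/M$.

For $\theta\in M_\R$ put
\[
\lfloor\theta\rfloor=\big(\lfloor\la\theta,v_i\ra\rfloor\big)_{i=1}^r\in\Z^r,\qquad I(\theta)=\{i:\la\theta,v_i\ra\in\Z\}.
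\]
Let $\Theta\subset\Cl(X)$ be the finite set of classes of the vectors $\lfloor\theta\rfloor$. If $\Cl(X)$ is torsion free, then $-\Theta$ consists of the lattice points which are combinations of the degrees of the variables with coefficients in $[0,1)$.

\begin{theorem}[\cite{Cox}; see also {\cite[Section 2.3]{HHH}}]\label{thm:cox}
The category $\DCox(X)$ has a full strong exceptional collection $\{\cO(d)\}_{d\in\Theta}$ with $\Hom(\cO(d),\cO(e))=S_{e-d}$.
\end{theorem}

Thus $K=K_0(\DCox(X))\otimes\Q$ has basis $\Theta$, and its Euler form
\begin{equation}\label{eqn:euler}
\chi(d,e)=\dim S_{e-d}
\end{equation}
is unitriangular in a suitable order.

\subsection{The stop}

Each chamber of the secondary fan gives a simplicial fan $\Sigma$ whose rays are among the $v_i$. It gives the conical Lagrangian
\[
\Lambda_\Sigma=\bigcup_{\tau\in\Sigma}\{\theta:\la\theta,v_i\ra\in\Z\text{ for every ray generator $v_i$ of }\tau\}\times\tau
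\]
in $T^*M_T=M_T\times N_\R$. Let $\Lambda$ be the union of all the $\Lambda_\Sigma$. Write $D^*M_T$ and $S^*M_T$ for the unit disc and sphere bundles of a flat metric. The stop of \cite{HHH} is $\fCox=\Lambda\cap S^*M_T$.

\begin{lemma}\label{lem:stop}
We have $\Lambda=\{(\theta,u):u\in\cone(v_i:i\in I(\theta))\}$.
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear. Conversely, by Carath\'eodory's theorem $u$ lies in the cone on linearly independent vectors $v_i$ with $i\in I(\theta)$. Extend them to a basis $\{v_i\}_{i\in I'}$ of $N_\R$. The degrees of the variables outside $I'$ form a basis of $\Cl(X)_\R$. The cone they span is a union of chambers, and the fan of each of these chambers contains $\cone(v_i:i\in I')$ \cite[Chapter 14]{CLS}.
\end{proof}

\subsection{Serre operators}

Let $\beta$ be a nondegenerate bilinear form on a finite dimensional vector space. Its \emph{Serre operator} $\sigma$ is defined by
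\[
\beta(v,u)=\beta(u,\sigma v).
\]
It preserves $\beta$, so its set of eigenvalues is closed under inversion. Changing the sign of $\beta$ does not change $\sigma$, and transposing $\beta$ inverts $\sigma$. We call two forms \emph{equivalent} if they are isomorphic up to sign and transposition. The Serre operators of equivalent forms have the same eigenvalues. The Serre operator of $(K,\chi)$ is induced by the Serre functor of $\DCox(X)$.

\section{Landau-Ginzburg models, Seifert forms and monodromy}\label{sec:LG}

\subsection{The Seifert form}

\begin{definition}
Let $W$ be a holomorphic function on a complex manifold $U$ of dimension $\ell$. Let $R>0$ and $V=\{|W|\leq R\}$. We call $(V,W)$ a \emph{Landau-Ginzburg model} if $W:\partial V\to\{|t|=R\}$ is a smooth fiber bundle, and both $V$ and the fibers $F_\varphi=W^{-1}(Re^{\sqrt{-1}\varphi})$ have finite dimensional homology.
\end{definition}

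Put $H=H_\ell(V,F_0;\Q)$. Dragging the boundary of $\alpha\in H$ through the fibers gives classes $\alpha_\varphi\in H_\ell(V,F_\varphi;\Q)$ for $\varphi\in\R$. The \emph{monodromy} is $h\alpha=\alpha_{2\pi}$. The intersection number $\alpha_\varphi\cdot\alpha'_\psi$ is defined and locally constant on the set $\varphi-\psi\notin2\pi\Z$. The \emph{Seifert form} is
\[
\Se(\alpha,\alpha')=\alpha_\pi\cdot\alpha'_0 .
\]

\begin{lemma}\label{lem:seifert}
If $\Se$ is nondegenerate, its Serre operator is $(-1)^\ell h$. Every eigenvalue $\lambda\neq1$ of $h$ is an eigenvalue of the monodromy on $H_{\ell-1}(F_0;\C)$.
\end{lemma}

\begin{proof}
We have
\[
\Se(\alpha',\alpha)=\alpha'_\pi\cdot\alpha_0=\alpha'_{2\pi}\cdot\alpha_\pi=(-1)^\ell\,\Se(\alpha,h\alpha').
\]
The exact sequence $H_\ell(V)\to H_\ell(V,F_0)\to H_{\ell-1}(F_0)$ is compatible with the monodromy, which acts trivially on $H_\ell(V)$. This gives the second claim.
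\end{proof}

Suppose that $(V,W)$ is an exact Lefschetz fibration with a graded Fukaya-Seidel category. A distinguished basis of thimbles is both a basis of $H$ and a full exceptional collection. The Euler characteristics of their Floer complexes are intersection numbers, up to an overall sign \cite[Section 18]{Seidel}. So the Euler form of the Fukaya-Seidel category is equivalent to $\Se$.

\subsection{Algebraic and tropically localized models}\label{sec:models}

A regular function $W$ on a smooth variety $U$ is a fiber bundle outside a finite set of values \cite{Verdier}. If $R$ exceeds the absolute values of all of them, we call $(V,W)$ an \emph{algebraic model}. Its monodromy does not depend on $R$.

\begin{definition}\label{def:family}
A \emph{degeneration} is a smooth morphism of varieties $q:\cY\to\C^*$ together with regular functions $W,f_1,\dots,f_k$ on $\cY$, where $W\neq0$. For $\rho\in\R_{>0}^k$ and $R,\epsilon>0$ put
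\[
V_{\rho,R,\epsilon}=\{q=\epsilon,\ |f_1|<\rho_1,\dots,|f_k|<\rho_k,\ |W|\leq R\}.
\]
Those pairs $(V_{\rho,R,\epsilon},W)$ which are Landau-Ginzburg models are called \emph{tropically localized models}. A statement about these sets holds \emph{near the limit} if it holds for almost every $\rho$, for all $R\geq R_0(\rho)$, and for all $0<\epsilon<\epsilon_0(\rho,R)$.
\end{definition}

For example, take $\cY=(\C^*)^n\times\C^*$ and let the $f_j$ be monomials in $q$ and the coordinates of the torus. The domain is then the preimage of a polyhedron under the logarithm map. Multiplying $W$ by a power of $q$ accounts for circles whose radius grows or shrinks with $\epsilon$. Algebraic models arise from $k=0$ and $\cY=U\times\C^*$.

\subsection{The monodromy theorem}

\begin{proposition}\label{prop:monodromy}
Fix a degeneration and a number $\lambda\in\C^*$ which is not a root of unity. Near the limit, $\lambda$ is not an eigenvalue of the monodromy $h$ of any of its tropically localized models. In particular it is not an eigenvalue of $h$ for any algebraic model.
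\end{proposition}

\begin{proof}
Let $L$ be the pullback by $W$ of the rank one local system on $\C^*$ with monodromy $\lambda$. We show that near the limit
\begin{equation}\label{eqn:vanishing}
H^*(\partial V_{\rho,R,\epsilon};L)=0 .
\end{equation}
Applied to $\lambda$ and $\lambda^{-1}$, this proves the proposition, by the Wang sequence and Lemma \ref{lem:seifert}.

\emph{Step 1: a compactification.} Choose a smooth compactification $Y$ of $Y^\circ=\cY\setminus\{W=0\}$ such that $D=Y\setminus Y^\circ$ is a simple normal crossings divisor and $q,W,f_1,\dots,f_k$ extend to morphisms $Y\to\bP^1$. Stratify $Y$ by $D$, and put $Y_0=q^{-1}(0)\subset D$.

By Sard's theorem, almost every $\rho$ has the following property: for each subset $J$ of the indices, $(\rho_j)_{j\in J}$ is a regular value of $(|f_j|)_{j\in J}$ on every stratum. Then
\[
P=\{|f_1|\leq\rho_1,\dots,|f_k|\leq\rho_k\}\subset Y
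\]
is a compact manifold with corners whose faces are transverse to the strata. The semialgebraic function $|W|$ has finitely many critical values on the intersection of a face with a stratum. So for large $R$, the set $P_R=P\cap\{|W|=R\}$ has the same transversality property.

Transversality gives the following charts. Let $z_1,\dots,z_c$ be any holomorphic local equations of the components of $D$ through a point of $P$. They can be completed by real coordinates to a smooth chart in which $P$ is the product of a polydisc in $z$ with an orthant in the remaining coordinates. The same holds for $P_R$. At a point of $Y_0$ we may choose the $z_i$ so that $q$ is a monomial in them.

\emph{Step 2: the limit $\epsilon\to0$.} Let $j$ be the inclusion of $Y^\circ\cap\{q\in\R_{>0}\}$ in $Y$. The complex of nearby cycles
\[
\Psi=(Rj_*j^*L)|_{Y_0}
\]
is constructible. By the product charts, $Rj_*$ commutes with restriction to $P_R$. The function $q$ is proper on $P_R$. Proper base change and constructibility therefore give, for small $\epsilon>0$,
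\[
H^*(P_R\cap Y_0;\Psi)\cong H^*(P_R\cap Y^\circ\cap\{q=\epsilon\};L).
\]
The space on the right is a manifold with corners whose interior is $\partial V_{\rho,R,\epsilon}$. So it suffices to show that the left side vanishes for large $R$.

\emph{Step 3: the limit $R\to\infty$.} Put $Z=P\cap Y_0$ and $Z_\infty=Z\cap\{W=\infty\}$. Let $\iota:Z\setminus Z_\infty\to Z$ be the inclusion. Apply proper base change and constructibility to the function $1/|W|$ on $Z$. For large $R$ we get
\[
H^*(P_R\cap Y_0;\Psi)\cong H^*\big(Z_\infty;R\iota_*(\Psi|_{Z\setminus Z_\infty})\big).
\]
We claim that $R\iota_*(\Psi|_{Z\setminus Z_\infty})$ has zero stalk at every $y\in Z_\infty$.

Near $y$, up to units, $q=z^{\mathbf a}$ and $1/W=z^{\mathbf b}$ with nonzero $\mathbf a,\mathbf b\in\Z_{\geq0}^c$. If $\mathbf a$ and $\mathbf b$ are proportional, then $Z=Z_\infty$ near $y$ and the stalk is zero. Otherwise we can absorb both units into the $z_i$. Choose $\mathbf w\in\Z^c$ with
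\[
\mathbf a\cdot\mathbf w=0,\qquad e=\mathbf b\cdot\mathbf w\neq0 .
\]
In a product chart, let $\R$ act by rotating the $z_i$ with weights $\mathbf w$ and fixing the other coordinates. This action preserves $q$, $|W|$, $P$ and $D$, and $y$ has a basis of invariant neighborhoods.

The action lifts to $L$ by parallel transport, and hence to $\Psi$. The element $2\pi\in\R$ acts trivially on the chart and by the scalar $\lambda^{\pm e}$ on $\Psi$. Since $\R$ is connected, it acts trivially on the cohomology of $\Psi$ over any invariant open subset of $Z\setminus Z_\infty$. As $\lambda^e\neq1$, this cohomology is zero. This proves the claim, and hence \eqref{eqn:vanishing}.
\end{proof}

\section{Characteristic cycles and the Seifert form of the stop}\label{sec:CC}

\subsection{Models with a given skeleton}

When a Landau-Ginzburg model presents a stopped cotangent bundle, its fibers lie in the contact boundary as the pages of an open book. The stop is the core of a page, and a Reeb flow pushes it in the direction of increasing $\arg W$. We use only the topological content of this picture. Recall that $u\cdot d\theta$ is a contact form on $S^*M_T$.

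\begin{definition}\label{def:skeleton}
An $n$-dimensional Landau-Ginzburg model $(V,W)$ \emph{has skeleton $\fCox$} if $V$ is identified, by a homeomorphism, with an open subset of $D^*M_T$ containing the interior, so that:
\begin{itemize}
\item $\fCox\subset F_0$, and this inclusion is a homotopy equivalence;
\item for some vector field near $\fCox$ on which $u\cdot d\theta$ is everywhere positive or everywhere negative, the flow carries $\fCox$ into $\{0<\arg W<\pi\}$ for all small positive times.
\end{itemize}
\end{definition}

We first define the Seifert form in terms of the stop alone. Let $(\theta_0,u_0)\in\fCox$. For $\theta$ near $\theta_0$ and $i\in I(\theta)$ we have $\la\theta-\theta_0,v_i\ra=0$. By Lemma \ref{lem:stop}, the stop is locally contained in the zero set of the function $\la\theta-\theta_0,u\ra$. The differential of this function at $(\theta_0,u_0)$ is the contact form.

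Now move a cycle in $\fCox$ along a continuous field of vectors on which $u\cdot d\theta<0$. By the previous paragraph and compactness, it is disjoint from $\fCox$ for all small positive times. Such fields form a convex set, so any two of these push-offs are homotopic in the complement of $\fCox$. For $\alpha\in H_n(D^*M_T,\fCox;\Q)$, let $\alpha^-$ be obtained by pushing off its boundary in this way. We get a well-defined bilinear form
\[
\Se_\Lambda(\alpha,\alpha')=\alpha^-\cdot\alpha'.
\]

\begin{lemma}\label{lem:compare}
If $(V,W)$ has skeleton $\fCox$, then $\Se$ is equivalent to $\Se_\Lambda$.
\end{lemma}

\begin{proof}
The inclusions $V\subset D^*M_T$ and $\fCox\subset F_0$ are homotopy equivalences, so $H\cong H_n(D^*M_T,\fCox;\Q)$. Intersection numbers agree up to the choice of orientation. Pushing the boundary of $\alpha$ along the flow in Definition \ref{def:skeleton} gives the image of $\alpha_{\pi/2}$ in homology relative to $\partial V\cap\{0<\arg W<\pi\}$. This set is disjoint from $F_0$, so the push-off computes $\Se$. If $u\cdot d\theta$ is negative on the vector field, we get $\Se=\pm\Se_\Lambda$. If it is positive, we may instead push the other class backwards, and we get the transpose.
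\end{proof}

\subsection{Characteristic cycles of polytopes}

Let $O\subset M_\R$ be a nonempty bounded open convex polytope, and let $\C_O$ be its constant sheaf extended by zero. The characteristic cycle $\CC(O)$ of $\C_O$ is supported on the union of $O$ and the outward normal cones along its boundary.

\begin{theorem}[Index theorem]\label{thm:index}
If $\CC(O')$ and $\CC(O)$ are disjoint at infinity, then
\[
\CC(O')\cdot\CC(O)=\pm\chi\big(R\Gamma(O';\C_O)\big)=\pm\chi(O',O'\setminus O),
\]
with a sign depending only on $n$.
\end{theorem}

This is Kashiwara's index theorem \cite[Section 9.5]{KS}, applied to the logarithmic barrier function $\phi$ of $O'$. The graph of $s\,d\phi$ tends to $\CC(O')$ as $s\to0^+$ \cite{SV}.

For $\mathbf a\in\Z^r$ whose class $d$ lies in $\Theta$, put
\[
O_{\mathbf a}=\{\theta\in M_\R:\la\theta,v_i\ra<a_i+1\text{ for all }i\}.
\]
This polytope is bounded and contains every $\theta$ with $\lfloor\theta\rfloor=\mathbf a$. By Lemma \ref{lem:stop}, the projection of $\CC(O_{\mathbf a})$ to $T^*M_T$ is supported on $\Lambda$. It defines a class $\Gamma_d\in H_n(D^*M_T,\fCox;\Q)$ depending only on $d$.

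\begin{proposition}\label{prop:isometry}
The classes $\Gamma_d$, $d\in\Theta$, form a basis of $H_n(D^*M_T,\fCox;\Q)$. We have $\Se_\Lambda(\Gamma_d,\Gamma_e)=\pm\dim S_{e-d}$, with a sign depending only on $n$.
\end{proposition}

\begin{proof}
Let $\mathbf a=\lfloor\theta_0\rfloor$ represent $d$. Let $O'$ be the image of $O_{\mathbf a}$ under a homothety with center $\theta_0$ and ratio slightly less than $1$. If $u$ is an outward normal at $\theta\in\partial O_{\mathbf a}$, then $\la\theta_0-\theta,u\ra<0$. So $\CC(O')$ represents $\Gamma_d^-$, and Theorem \ref{thm:index} gives
\[
\Se_\Lambda(\Gamma_d,\Gamma_e)=\pm\sum_{\mathbf b}\chi(O',O'\setminus O_{\mathbf b}).
\]
The sum is over all $\mathbf b\in\Z^r$ of class $e$.

If $a_i\leq b_i$ for all $i$, then $O'\subset O_{\mathbf b}$ and the summand is $1$. Otherwise
\[
O'\setminus O_{\mathbf b}=\bigcup_{i:\,b_i<a_i}\{\theta\in O':\la\theta,v_i\ra\geq b_i+1\}.
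\]
This is a nonempty union of convex sets which all contain $\theta_0$. It is contractible, so the summand is $0$. Hence the sum counts the vectors $\mathbf b-\mathbf a\in\Z_{\geq0}^r$ of class $e-d$, and it equals $\dim S_{e-d}$. Since \eqref{eqn:euler} is nondegenerate, the $\Gamma_d$ are linearly independent.

It remains to bound the dimension of the homology group by $|\Theta|$. Both $D^*M_T$ and $\Lambda\cap D^*M_T$ retract to the zero section. So the group is the Borel-Moore homology $H_n^{BM}(\Lambda;\Q)$.

The hyperplanes $\la\theta,v_i\ra\in\Z$ cut $M_\R$ into relatively open cells $\tau$, and these descend to a cell decomposition of $M_T$. A cell of $M_\R$ is determined by the values of $\lfloor\theta\rfloor$ and $I(\theta)$ on it. By Lemma \ref{lem:stop}, $\Lambda$ has a filtration by closed subsets with pieces
\[
\tau\times\cone(v_i:i\in I(\tau)).
\]
A closed convex cone has zero Borel-Moore homology unless it is a linear subspace. Call $\tau$ \emph{balanced} if its cone is a linear subspace. In that case the piece is homeomorphic to $\R^n$. Thus $\dim H_n^{BM}(\Lambda;\Q)$ is at most the number of balanced cells of $M_T$.

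Let $\tau\subset M_\R$ be balanced, with $\lfloor\theta\rfloor=\mathbf a$ on $\tau$. There is a relation $\sum_{i\in I(\tau)}c_iv_i=0$ with all $c_i>0$, and then $\sum_{i\in I(\tau)} c_ia_i=0$. Any $\theta'$ with $\lfloor\theta'\rfloor=\mathbf a$ satisfies $\la\theta',v_i\ra\geq a_i$, and the relation forces equality for $i\in I(\tau)$. So $I(\tau)\subset I(\theta')$. It follows that two balanced cells with the same $\mathbf a$ coincide. Hence $M_T$ has at most $|\Theta|$ balanced cells.
\end{proof}

Combining Lemma \ref{lem:compare} and Proposition \ref{prop:isometry} we obtain the following.

\begin{corollary}\label{cor:isometry}
If $(V,W)$ has skeleton $\fCox$, then its Seifert form is equivalent to the Euler form $(K,\chi)$.
\end{corollary}

\section{The Serre operator of the Cox category}\label{sec:serre}

\subsection{A family of Picard rank two}

Suppose that $\Cl(X)=\Z^2$ and that $S=\C[x_0,\dots,x_m,y,z]$ has degrees
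\[
\deg x_i=(w_i,0),\qquad\deg y=(0,1),\qquad\deg z=(-a,1),
\]
where the $w_i$ and $a$ are positive integers. Then $n=m+1$. Case (a) of Theorem \ref{thm:intro} is $w=(1,\dots,1)$, $a=2$. Case (b) is $w=(1,2)$, $a=5$, as one sees from the relation $(2,5)+2(-1,0)=5(0,1)$.

Put $\eta=\sum w_i$ and $\varepsilon=(-1)^n$. Write
\[
p(s)=\prod_{i=0}^m(1-s^{w_i})=\sum_{k=0}^\eta p_ks^k,\qquad\frac1{p(s)}=\sum_{i\in\Z}h_is^i,
\]
where $h_i=0$ for $i<0$. Note that $p_{\eta-k}=\varepsilon p_k$.

Let $\mathcal R$ be the $\eta$-dimensional space of functions $G:\Z\to\Q$ with $\sum_kp_kG(i-k)=0$ for all $i$. It is stable under translation and under $i\mapsto-i$. Let $E\in\mathcal R$ be the function with $E(i)=h_i$ for $i>-\eta$. Any $\eta$ consecutive translates of $E$ form a basis of $\mathcal R$. The recurrence at $i=0$ gives $E(-\eta)=-\varepsilon$. Comparing values for $-\eta<i\leq0$, we get
\begin{equation}\label{eqn:reciprocity}
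E(-\eta-i)=-\varepsilon E(i)\qquad\text{for all }i.
\end{equation}

By the description of $-\Theta$ in Section \ref{sec:cox}, this set consists of
\[
A_i=(i,0)\quad(0\leq i<\eta),\qquad B_i=(i,1)\quad(-a<i<\eta).
\]
We use the same letters for the corresponding basis vectors of $K$. Let $\beta$ be the transpose of $\chi$. Then \eqref{eqn:euler} reads
\begin{equation}\label{eqn:gram}
\begin{gathered}
\beta(A_i,A_j)=\beta(B_i,B_j)=h_{j-i},\\
\beta(A_i,B_j)=h_{j-i}+h_{j-i+a},\qquad\beta(B_i,A_j)=0 .
\end{gathered}
\end{equation}
Let $\sigma$ be the Serre operator of $\beta$.

Let $J\subset K$ be spanned by the vectors $B_j-A_j$ with $0\leq j<\eta$. The quotient $K/J$ has a basis $b_j$, $-a<j<\eta$, given by the images of the $B_j$. For a Laurent polynomial $f$, define
\[
[f]=\sum_{j=0}^{\eta-1}c_jb_j,\qquad\text{where }f\equiv\sum_{j=0}^{\eta-1}c_js^j\pmod{p}.
\]

\begin{proposition}\label{prop:serre}
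The operator $\sigma$ preserves $J$. It acts on $K/J$ as $\varepsilon T$, where
\[
Tb_j=\begin{cases}b_{j-\eta},&j>\eta-a,\\ [s^{j+a-\eta}],&j\leq\eta-a.\end{cases}
\]
\end{proposition}

\begin{proof}
Put $\nu(A_i)=i$ and $\nu(B_i)=i+a$. For every basis vector $C$ and $0\leq j<\eta$, equation \eqref{eqn:gram} gives
\[
\beta(B_j-A_j,C)=-E(\nu(C)-j),\qquad\beta(C,B_j-A_j)=E(j+a-\nu(C)).
\]
Here we could replace $h$ by $E$ because all the arguments exceed $-\eta$. So the spaces of functionals $\beta(J,-)$ and $\beta(-,J)$ are both equal to $\{G\circ\nu:G\in\mathcal R\}$. Hence $\sigma J=J$.

Now let $v=\sum c_jB_j$ and write $\sigma v=\sum d_jA_j+\sum c'_jB_j$. All coefficients are taken to be zero outside their ranges. For $i\in\Z$ put
\[
g_i=\sum_jc_jh_{i-j},\qquad g'_i=\sum_jc'_jh_{j-i}.
\]
By the definition of $h$, for all $i\in\Z$,
\begin{equation}\label{eqn:differences}
\sum_kp_kg'_{i+k}=c'_i,\qquad\sum_kp_kg_{i+k}=\varepsilon c_{i+\eta}.
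\end{equation}
The equations $\beta(C,\sigma v)=\beta(v,C)$ for $C=B_i$ and $C=A_i$ are
\begin{align}
g'_i&=g_i&&(-a<i<\eta),\label{eqn:rowB}\\
\sum_{j=0}^{\eta-1}(d_j+c'_j)E(j-i)&=-g'_{i-a}&&(0\leq i<\eta).\label{eqn:rowA}
\end{align}

For $-a<i<0$, equations \eqref{eqn:differences} and \eqref{eqn:rowB} give
\begin{equation}\label{eqn:negative}
c'_i=\varepsilon c_{i+\eta}.
\end{equation}
For $i=-a$ we have $c'_{-a}=0$, and the same equations give $g'_{-a}=g_{-a}-\varepsilon c_{\eta-a}$. Since $E(-\eta)=-\varepsilon$, this and \eqref{eqn:rowB} combine to give
\[
g'_{i-a}=\sum_{j\leq\eta-a}c_jE(i-a-j)\qquad(0\leq i<\eta).
\]
Substitute this in \eqref{eqn:rowA} and use \eqref{eqn:reciprocity}. We find
\[
\sum_{j=0}^{\eta-1}(d_j+c'_j)E(j-i)=\varepsilon\sum_{j\leq\eta-a}c_jE(j+a-\eta-i)\qquad(0\leq i<\eta).
\]
The linear map $s^j\mapsto(E(j-i))_{0\leq i<\eta}$ vanishes on multiples of $p$ and is unitriangular on $1,s,\dots,s^{\eta-1}$. Its kernel is therefore the ideal $(p)$, and
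\begin{equation}\label{eqn:positive}
\sum_{j=0}^{\eta-1}(d_j+c'_j)b_j=\varepsilon\sum_{j\leq\eta-a}c_j[s^{j+a-\eta}].
\end{equation}
Equations \eqref{eqn:negative} and \eqref{eqn:positive} give all the coordinates of $\sigma v$ in $K/J$.
\end{proof}

\subsection{Eigenvalues outside the unit circle}

\begin{proposition}\label{prop:eigenvalue}
For each variety $X$ in Theorem \ref{thm:intro}, the Serre operator of $(K,\chi)$ has an eigenvalue of absolute value greater than $1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:serre} it suffices to find such an eigenvalue of $T$.

(a) Here $m\geq2$, $p=(1-s)^{m+1}$ and $a=2$. The space $K/J$ has dimension $m+2$, with basis $b_{-1},\dots,b_m$, and
\[
Tb_m=b_{-1},\qquad Tb_j=[s^{j+1-m}]\quad(-1\leq j\leq m-1).
\]
Let $T_0$ be multiplication by $s^{1-m}$ on $\Q[s^{\pm1}]/(p)$, in the basis $b_0,\dots,b_m$. It is unipotent, so $\tr T_0^2=m+1$. It agrees with $T$ on $b_0,\dots,b_{m-1}$, while $T_0b_m=b_1$.

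Expanding $s^{-k}$ in powers of $s-1$ shows that the coefficient of $b_m$ in $[s^{-k}]$ is $(-1)^m\binom{k+m-1}{m}$. The terms of $\tr T^2$ and $\tr T_0^2$ which involve only $b_0,\dots,b_{m-1}$ are equal. The remaining terms come from the pair $\{b_m,b_{-1}\}$ for $T$, and from the pair $\{b_m,b_1\}$ for $T_0$. Since $Tb_{-1}=[s^{-m}]$ and $T_0b_1=[s^{2-m}]$, we get
\[
\tr T^2=m+1+2(-1)^m\left(\binom{2m-1}{m}-\binom{2m-3}{m}\right).
\]
This equals $9$ for $m=2$ and $-14$ for $m=3$. For $m\geq4$, the difference of binomial coefficients is at least $\binom{2m-2}{m-1}\geq2m-2$, so $|\tr T^2|\geq3m-5$. In every case $|\tr T^2|>m+2$. So some eigenvalue of $T$ has absolute value greater than $1$.

(b) Here $p=1-s-s^2+s^3$ and $a=5$. The operator $T$ acts by
\begin{gather*}
b_0\mapsto b_{-3}\mapsto[s^{-1}]=b_0+b_1-b_2,\qquad b_1\mapsto b_{-2}\mapsto b_0,\\
b_2\mapsto b_{-1}\mapsto b_{-4}\mapsto[s^{-2}]=2b_0-b_2 .
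\end{gather*}
Its characteristic polynomial is
\[
\det\begin{pmatrix}t^2-1&-1&1\\-1&t^2&0\\-2&0&t^3+1\end{pmatrix}=t^7-t^5+t^4-t^3+t^2-1 .
\]
This takes the value $2$ at $t=-1$ and tends to $-\infty$ as $t\to-\infty$. So it has a real root less than $-1$.
\end{proof}

\begin{remark}
For the Fano threefold in (a), the operator $T$ is
\[
b_2\mapsto b_{-1}\mapsto6b_0-8b_1+3b_2,\qquad b_1\mapsto b_0\mapsto3b_0-3b_1+b_2 .
\]
Its characteristic polynomial is $(t^2-1)(t^2-3t+1)$. Since $\varepsilon=-1$, the Serre functor has the eigenvalue $-(3+\sqrt5)/2$. In this example $\Theta$ has seven elements, only one more than the rank of $K_0(X)$.
\end{remark}

\section{Nonexistence of Landau-Ginzburg mirrors}\label{sec:main}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be one of the varieties in Theorem \ref{thm:intro}. Consider the following properties of a Landau-Ginzburg model $(V,W)$.
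\begin{enumerate}
\item[(i)] It has skeleton $\fCox$.
\item[(ii)] It is an exact Lefschetz fibration whose derived Fukaya-Seidel category is equivalent to $\DCox(X)$.
\item[(iii)] Its Seifert form is equivalent to the Euler form of $\DCox(X)$.
\end{enumerate}
No algebraic model has any of these properties. For every degeneration, no tropically localized model near the limit has any of them.
\end{theorem}

\begin{proof}
Property (i) implies (iii) by Corollary \ref{cor:isometry}. Property (ii) implies (iii) by the discussion after Lemma \ref{lem:seifert}.

By Proposition \ref{prop:eigenvalue}, the Serre operator of $(K,\chi)$ has an eigenvalue $\lambda$ with $|\lambda|>1$. This number depends only on $X$. If (iii) holds, Lemma \ref{lem:seifert} shows that $\lambda$ or $-\lambda$ is an eigenvalue of the monodromy $h$. Neither is a root of unity. Proposition \ref{prop:monodromy}, applied to these two numbers, excludes this for algebraic models and for tropically localized models near the limit.
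\end{proof}

\subsection{Further consequences}

The first half of the proof applies to every Landau-Ginzburg model, and gives a necessary condition for a transcendental answer to Question \ref{q:HHH}.

\begin{corollary}\label{cor:growth}
Let $X$ be as in Theorem \ref{thm:intro}. For any Landau-Ginzburg model with skeleton $\fCox$, the monodromy on $H_{n-1}(F_0;\C)$ has spectral radius greater than $1$.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:isometry}, Proposition \ref{prop:eigenvalue} and Lemma \ref{lem:seifert}.
\end{proof}

The same eigenvalue is an obstruction on the other side of mirror symmetry.

\begin{corollary}\label{cor:stack}
Let $X$ be as in Theorem \ref{thm:intro}. Then $\DCox(X)$ is not equivalent to the bounded derived category of coherent sheaves on any smooth proper Deligne-Mumford stack over $\C$.
\end{corollary}

\begin{proof}
On each component of such a stack, the Serre functor is a shift of the tensor product with the canonical bundle. A power of this bundle is pulled back from the coarse moduli space. Tensoring with that power preserves the filtration of the Grothendieck group by dimension of support and acts trivially on the graded pieces. So the Serre functor acts quasi-unipotently, contrary to Proposition \ref{prop:eigenvalue}.
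\end{proof}

\begin{thebibliography}{99}

\bibitem{Abouzaid} M. Abouzaid, \emph{Morse homology, tropical geometry, and homological mirror symmetry for toric varieties}, Selecta Math. (N.S.) \textbf{15} (2009), 189--270.

\bibitem{ACampo} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem{Cox} M. R. Ballard, C. Berkesch, M. K. Brown, L. Cranton Heller, D. Erman, D. Favero, S. Ganatra, A. Hanlon and J. Huang, \emph{King's conjecture and the Cox category}, arXiv:2501.00130.

\bibitem{Bondal} A. Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. \textbf{3} (2006), 284--286.

\bibitem{CV} S. Cecotti and C. Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. \textbf{158} (1993), 569--644.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

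\bibitem{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. \textbf{186} (2011), 79--114.

\bibitem{FZ} B. Fang and P. Zhou, \emph{Gamma II for toric varieties from integrals on T-dual branes and homological mirror symmetry}, arXiv preprint, 2019.

\bibitem{FH} D. Favero and J. Huang, \emph{Homotopy path algebras}, Selecta Math. (N.S.) \textbf{31} (2025).

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds, I}, Duke Math. J. \textbf{151} (2010), 23--174.

\bibitem{GS} B. Gammage and V. Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. \textbf{229} (2022), 287--346.

\bibitem{HHH} A. Hanlon, J. Hicks and J. Huang, \emph{Homological mirror symmetry for the Cox category}, arXiv:2612.25555.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

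\bibitem{Landman} A. Landman, \emph{On the Picard-Lefschetz transformation for algebraic manifolds acquiring general singularities}, Trans. Amer. Math. Soc. \textbf{181} (1973), 89--126.

\bibitem{SV} W. Schmid and K. Vilonen, \emph{Characteristic cycles of constructible sheaves}, Invent. Math. \textbf{124} (1996), 451--502.

\bibitem{Seidel} P. Seidel, \emph{Fukaya categories and Picard-Lefschetz theory}, Zurich Lectures in Advanced Mathematics, Eur. Math. Soc., 2008.

\bibitem{Verdier} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini-Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\bibitem{Zhou} P. Zhou, \emph{Lagrangian skeleta of hypersurfaces in $(\C^*)^n$}, Selecta Math. (N.S.) \textbf{26} (2020).

\end{thebibliography}

\end{document}
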